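\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage{a4wide}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Pf}[1]{\operatorname{Pf}[\,#1\,]}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\rw}{\operatorname{w}}
\newcommand{\EE}{\overrightarrow{E}}
\newcommand{\KW}{\mathcal{KW}}
\newcommand{\ZI}{\mathcal{Z}_{\operatorname{Ising}}}
\newcommand{\hK}{\widehat{\mathrm{K}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\rJ}{\mathrm{J}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rT}{\mathrm{T}}
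\newcommand{\rU}{\mathrm{U}}
\newcommand{\rX}{\mathrm{X}}

\begin{document}

\title{The Kac--Ward Pfaffian via frustrated triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chelkak, Cimasoni and Kassel showed that the Ising partition function of any planar weighted graph is the Pfaffian of an anti-symmetric form of its Kac--Ward matrix. We give a simpler proof of this theorem, and hence of the Kac--Ward formula. The Pfaffian is affine in each edge weight, so only the weights $\pm1$ need to be considered. For these weights, every frustrated triangular face carries an explicit null vector, and this determines the Pfaffian. The local identity behind the null vector also yields the Pfaffian formula for multi-point fermionic observables and the Kac--Ward formula on surfaces.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

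\subsection{Overview}

In 1952, Kac and Ward~\cite{KW} expressed the square of the planar Ising partition function as a determinant. Their argument had a gap, and it was followed by a long series of papers, among them~\cite{Sherman,DZMSS,Zinoviev,Cim-KW,KLM}. Chelkak, Cimasoni and Kassel~\cite{CCK} observed that the Kac--Ward matrix of any planar graph can be made anti-symmetric, as Hurst and Green~\cite{HG} had done for the square lattice. They proved that the resulting Pfaffian is the partition function, and that the Pfaffian minors of the inverse matrix are the multi-point fermionic observables.

The shortest proofs of the Kac--Ward formula that we know of are the following three. The one in~\cite{CCK} treats the Pfaffian as a sum over dimer configurations on an auxiliary graph. It finds the sign of each term from the cycles of a permutation and Whitney's formula for self-intersecting curves, and then evaluates a signed sum over pairings at each vertex; see~\cite{Pham} for a variant. Lis~\cite{Lis-short} expands the logarithm of the determinant as an infinite sum over loops, proves two cancellation lemmas, and reduces general graphs to trivalent ones. Aizenman and Warzel~\cite{AW} combine an infinite product over loops with Whitney's formula and the signed sum over pairings.

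The proof given here needs no loop expansion, no count of crossings, no sum over pairings at a vertex and no computation of the sign of a permutation. It goes as follows. By its definition, the Pfaffian is a linear combination $F(x)=\sum_P c_P\,x(P)$ of the weights of the even subgraphs~$P$. Triangulate the graph and give each edge a weight $\pm1$. If $x(P)=-1$, then some triangle is \emph{frustrated}, meaning that the product of its three weights is $-1$. Such a triangle supports a null vector of the Kac--Ward matrix, so $F(x)=0$. Thus $x(P)F(x)=F(x)$ in all cases, and averaging over the signs gives $c_P=c_\emptyset$. The only closed curve whose rotation angle we use is a triangle.

Several ingredients have appeared before. The anti-symmetric matrix is that of~\cite{CCK}, and the plan of first showing that the square root of the determinant is multi-affine and then finding its coefficients is that of~\cite{Lis-short,AW}. Neighboring rows or columns of the Kac--Ward matrix are combined, as in our Lemma~\ref{lem:corner}, by Cimasoni~\cite{Cim-crit} and in~\cite[Section~3.1]{CCK}. Modes localized at frustrated plaquettes are familiar in the theory of spin glasses from the work of Blackman and Poulter~\cite{Blackman,BP}. Lis~\cite{Lis-zeros} constructs null vectors in order to deduce zeros of the partition function from the Kac--Ward formula. What appears to be new is that null vectors can be used to prove the formula itself.

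The rest of this section contains the definitions and the statements. The main result, Theorem~\ref{thm:main}, is proved in Sections~\ref{sub:prelim} and~\ref{sub:proof}. Section~\ref{sub:multi} deals with multi-point observables, and Section~\ref{sec:surface} with surfaces. The double-Ising model, also studied in~\cite{CCK}, is not considered here.

\subsection{The partition function and the Kac--Ward matrix}

We mostly keep the notation of~\cite{CCK}. Let $G$ be a finite graph drawn in the plane with non-crossing straight edges, and let $x=(x_e)_{e\in E(G)}$ be complex edge weights, each with a chosen square root $x_e^{1/2}$. A set $P\subset E(G)$ is \emph{even} if every vertex meets an even number of its edges. Writing $\cE(G)$ for the family of such sets, we put
\[
\ZI(G,x):=\sum_{P\in\cE(G)}x(P)\,,\qquad x(P):=\prod_{e\in P}x_e\,.
\]
Up to an explicit factor, this is the partition function of the Ising model on $G$ when $x_e=\tanh[\beta J_e]$.

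Let $\EE(G)$ be the set of oriented edges. An oriented edge $e$ goes from $o(e)$ to $t(e)$, and its reversal $\bar e$ has the same weight. If $t(e)=o(e')$ and $e'\ne\bar e$, we let $\rw(e,e')\in(-\pi,\pi)$ be the turning angle from $e$ to $e'$ and set
\[
\Lambda_{e,e'}:=\exp[\tfrac i2\rw(e,e')]\,.
\]
For all other pairs, $\Lambda_{e,e'}:=0$. With $\rX:=\operatorname{diag}(x_e)_{e\in\EE(G)}$, the \emph{Kac--Ward matrix} is
\[
\KW(G,x):=\rI-\rT\,,\qquad \rT:=\rX^{1/2}\Lambda\rX^{1/2}.
\]
Let $d_e$ be the direction of $e$, viewed as a complex number of modulus one, and choose any $\eta_e$ with $\eta_e^2=\overline{d_e}$. (A common unimodular factor in the $\eta_e$, allowed in~\cite{CCK}, cancels from all the statements.) Define
\[
\hK:=i\rU^*\rJ\,(\rI-\rT)\,\rU\,,\qquad\text{where}\quad \rJ_{e,e'}:=\delta_{\bar e,e'}\,,\quad \rU:=\operatorname{diag}(\eta_e)_{e\in\EE(G)}\,.
\]
This matrix is anti-symmetric and has the same determinant as $\KW(G,x)$; see Lemma~\ref{lem:skew}. Pfaffians are taken with respect to a fixed ordering of $\EE(G)$.

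\subsection{Pfaffian formulas}\label{sub:results}

The main result is~\cite[Theorem~1.1]{CCK}.

\begin{theorem}\label{thm:main}
Every planar weighted graph $(G,x)$ satisfies
\[
\ZI(G,x)=\pm\Pf{\hK}\,,
\]
with the sign for which the right-hand side equals $1$ at $x=0$. In particular,
\[
\det\KW(G,x)=[\ZI(G,x)]^2.
\]
\end{theorem}

For the second statement, we identify an oriented edge $e$ with the \emph{half-edge} joining $o(e)$ to the midpoint $z_e$ of $e$. Fix a set $\rE=\{e_1,\dots,e_{2n}\}$ of $2n$ oriented edges. Let $\cC(\rE)$ consist of the sets $P\subset\EE(G)\setminus\rE$ such that $P\cup\rE$ is stable under reversal and each vertex is the origin of an even number of elements of $P$. The weight of a set of half-edges is $x(P):=\prod_{e\in P}x_e^{1/2}$. For $n=0$, we recover the even subgraphs and their weights.

A \emph{smoothing} of a set $P$ of half-edges is a partition $D$ of $P$ into pairs with a common origin, such that no two pairs interlace in the cyclic order around a vertex. Joining the two half-edges of each pair splits $P\in\cC(\rE)$ into loops $C_1,\dots,C_\ell$ and paths $\gamma_1,\dots,\gamma_n$. Orient the paths arbitrarily. There is then a permutation $s$ of $\{1,\dots,2n\}$ such that $\gamma_k$ leaves $z_{a_k}$ along $a_k:=e_{s(2k-1)}$ and reaches $z_{b_k}$ along the reversal of $b_k:=e_{s(2k)}$. We say that $\gamma_k$ runs from $a_k$ to $b_k$; it is the empty path when $b_k=\bar a_k$. Writing $\wind$ for the sum of the turning angles of a path or a loop, we define, as in~\cite{Hongler,CCK},
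\begin{equation}\label{eqn:tau}
\tau(P):=\sign(s)\prod_{k=1}^n\tau(\gamma_k)\,,\qquad
\tau(\gamma_k):=i\eta_{a_k}\overline{\eta}_{b_k}\exp[-\tfrac i2\wind(\gamma_k)]\,.
\end{equation}
The following is~\cite[Theorem~1.2]{CCK}.

\begin{theorem}\label{thm:multi}
The number $\tau(P)$ depends neither on the smoothing of $P$ nor on the numbering and orientation of the paths. Whenever $\ZI(G,x)\neq0$,
\[
\Pf{\hK^{-1}_{e_j,e_k}}_{j,k=1}^{2n}=\frac1{\ZI(G,x)}\sum_{P\in\cC(\rE)}\tau(P)\,x(P)\,.
\]
\end{theorem}

\begin{remark}
In~\cite{CCK}, the independence of the smoothing comes from an argument with intersection numbers. Below, we show that every smoothing computes the same coefficient of one polynomial, so no comparison between smoothings is required.
\end{remark}

\section{The planar case}\label{sec:planar}

\subsection{Preliminaries}\label{sub:prelim}

We first repeat the verification, from~\cite[Section~1.3]{CCK}, that $\Pf{\hK}$ makes sense. Write $\hK=\rA+\rB$, where $\rA:=i\rU^*\rJ\rU$ and $\rB:=-i\rU^*\rJ\rT\rU$. The only entries of these matrices that can be non-zero are
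\begin{equation}\label{eqn:entries}
\rA_{e,\bar e}=i\overline{\eta}_e\eta_{\bar e}\qquad\text{and}\qquad
\rB_{e,e'}=-i\overline{\eta}_e\eta_{e'}\Lambda_{\bar e,e'}\cdot x_e^{1/2}x_{e'}^{1/2}\quad\text{for }o(e)=o(e'),\ e\ne e'.
\end{equation}

\begin{lemma}\label{lem:skew}
The matrices $\rA$ and $\rB$ are anti-symmetric, and they are real for positive weights. Moreover, $\det\hK=\det\KW(G,x)$.
\end{lemma}

\begin{proof}
We have $(i\overline{\eta}_e\eta_{e'})^2=-d_e/d_{e'}$, while $d_{\bar e}=-d_e$ and, in~\eqref{eqn:entries}, $(\Lambda_{\bar e,e'})^2=-d_{e'}/d_e$. Hence all the phases in~\eqref{eqn:entries} are $\pm1$. Since $\rw(\bar e,e')=-\rw(\bar e',e)$, exchanging the two indices turns each phase into minus its conjugate, that is, into its opposite. Finally, $\det(i\rJ)=1$.
\end{proof}

The next lemma says that two neighboring columns of $\Lambda$ are proportional except in two rows. We denote by $\delta_e$ the standard basis vectors of $\mathbb C^{\EE(G)}$.

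\begin{lemma}\label{lem:corner}
Suppose that $t(e)=o(e')=v$ and $e'\ne\bar e$, and put $\omega:=\Lambda_{e,e'}$. Let $S$ be the closed sector at $v$ swept by turning $e'$ counterclockwise to $\bar e$. Then
\begin{equation}\label{eqn:prop}
\Lambda_{g,e'}+i\omega\Lambda_{g,\bar e}=0
\end{equation}
for every $g\in\EE(G)$, unless $\bar g$ leaves $v$ within $S$. If $e'$ and $\bar e$ are the only edges leaving $v$ within $S$, then
\begin{equation}\label{eqn:corner}
\Lambda(\delta_{e'}+i\omega\delta_{\bar e})=\omega\delta_e+i\delta_{\bar e'}\,.
\end{equation}
\end{lemma}

\begin{proof}
If $t(g)\neq v$, both terms of~\eqref{eqn:prop} vanish. Otherwise, a ray sweeping $S$ never points along $\bar g$, so its angle with $g$ increases continuously inside $(-\pi,\pi)$. As $S$ has angle $\pi-\rw(e,e')$, we get
\[
\rw(g,\bar e)=\rw(g,e')+\pi-\rw(e,e')\,.
\]
Thus $\Lambda_{g,\bar e}=i\omega^{-1}\Lambda_{g,e'}$, which is~\eqref{eqn:prop}. In~\eqref{eqn:corner}, this leaves the rows $g=e$ and $g=\bar e'$, where the left-hand side equals $\omega+0$ and $0+i\omega\omega^{-1}$, respectively.
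\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof}

\begin{lemma}\label{lem:triangle}
If all the weights are $\pm1$ and some bounded face of $G$ is a frustrated triangle, then $\det\KW(G,x)=0$.
\end{lemma}

\begin{proof}
Since $\rX^2=\rI$, we have $\KW(G,x)=\rX^{1/2}(\rX-\Lambda)\rX^{1/2}$, so we look for a null vector of $\rX-\Lambda$. Let $e_1,e_2,e_3$ run counterclockwise around the triangle, with indices modulo~$3$, and set
\[
\omega_k:=\Lambda_{e_k,e_{k+1}}\,,\qquad \mu_k:=\omega_kx_{e_k}\,,\qquad
\phi_k:=\delta_{e_{k+1}}+i\omega_k\delta_{\bar e_k}\,,\qquad
\psi_k:=x_{e_k}\delta_{e_k}-i\delta_{\bar e_k}\,.
\]
Because the triangle is a face, \eqref{eqn:corner} applies at each of its corners. Together with $x_{e_k}^2=1$, it gives
\[
(\rX-\Lambda)\phi_k
=x_{e_{k+1}}\delta_{e_{k+1}}+i\mu_k\delta_{\bar e_k}-\omega_k\delta_{e_k}-i\delta_{\bar e_{k+1}}
=\psi_{k+1}-\mu_k\psi_k\,.
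\]
The vector $\phi:=\mu_2\mu_3\phi_1+\mu_3\phi_2+\phi_3$ has $e_1$-coordinate $1$, and by telescoping
\[
(\rX-\Lambda)\phi=(1-\mu_1\mu_2\mu_3)\,\psi_1\,.
\]
The exterior angles of a triangle add up to $2\pi$, so $\omega_1\omega_2\omega_3=-1$. As $x_{e_1}x_{e_2}x_{e_3}=-1$ too, we have $\mu_1\mu_2\mu_3=1$, and $\phi$ is a null vector.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Adding an edge of weight $0$ leaves $\ZI(G,x)$ unchanged and adds to $\hK$ a constant diagonal block of Pfaffian $\pm1$. Any straight-line plane graph can be completed to a triangulation by adding straight edges (see e.g.~\cite[Sections~3.1 and~9.1]{BCKO}). We may therefore assume that all bounded faces of $G$ are triangles.

The terms of $F(x):=\Pf{\hK}$ are indexed by the partitions of $\EE(G)$ into pairs. Given a non-zero term, let $P$ be the set of edges whose two orientations are \emph{not} paired with each other. By~\eqref{eqn:entries}, the edges of $P$ leaving any given vertex are paired among themselves, so $P$ is even, and the term is a constant multiple of $x(P)$. Hence
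\[
F(x)=\sum_{P\in\cE(G)}c_P\,x(P)
\]
for some constants $c_P$, and $c_\emptyset=\pm1$ because $F(0)^2=\det\rI=1$.

Fix $P\in\cE(G)$ and let $x\in\{\pm1\}^{E(G)}$. The set $P$ is an edge-disjoint union of cycles, and the weight of a cycle is the product of the weights of the triangles it encloses. So if $x(P)=-1$, then some triangle is frustrated, and $F(x)=0$ by Lemmas~\ref{lem:skew} and~\ref{lem:triangle}. Consequently,
\[
x(P)F(x)=F(x)\qquad\text{for all }x\in\{\pm1\}^{E(G)}.
\]
Now average over $x$. The mean of $x(P)x(Q)$ is $1$ if $Q=P$ and $0$ otherwise, so we obtain $c_P=c_\emptyset$. Thus $F=c_\emptyset\ZI$ as polynomials. Squaring gives the Kac--Ward formula.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:multi}}\label{sub:multi}

Here we use Lemma~\ref{lem:corner} in a different way. To find the coefficient of $x(P)$, we show that one may delete all the entries of $\rT$ except those used by one smoothing of $P$. The matrix that remains can be inverted by inspection.

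Write $\rN_Q$ for the principal submatrix of $\rN$ indexed by $Q$, and $Q^c$ for the complement of $Q$. Pfaffians of odd order are $0$ and the empty Pfaffian is $1$. We need two standard identities for anti-symmetric matrices:
\begin{equation}\label{eqn:pf}
\Pf{\rN}\Pf{(\rN^{-1})_Q}=\pm\Pf{\rN_{Q^c}}\,,\qquad
\Pf{\rN+\rM}=\sum_Q\pm\Pf{\rN_{Q^c}}\Pf{\rM_Q}\,.
\end{equation}
The first is the square root, in the field of rational functions of the entries, of Jacobi's formula for complementary minors. The second is obtained by multiplying out each term of the Pfaffian. The signs depend only on the ordered index sets, and their values will not matter.

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
We treat the $x_e^{1/2}$ as independent variables. For an anti-symmetric matrix $\rM$ such that $\rM_{e,e'}=0$ unless $o(e)=o(e')$, and such that $\rA+\rM$ is invertible, put
\[
\Phi(\rM):=\frac{\Pf{\rA+\rM}}{\Pf{\rA}}\cdot\Pf{(\rA+\rM)^{-1}_{e_j,e_k}}_{j,k=1}^{2n}\,.
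\]
By Theorem~\ref{thm:main}, our task is to show that $\Phi(\rB)=\sum_{P\in\cC(\rE)}\tau(P)x(P)$. Note that $\Pf{\rA_Q}$ is $\pm1$ if $Q$ is stable under reversal and $0$ otherwise, and that $\Pf{\rM_Q}=0$ unless $Q$ has an even number of elements at each vertex. Applying the two identities~\eqref{eqn:pf} in turn, we get
\begin{equation}\label{eqn:Phi}
\Phi(\rM)=\pm\Pf{(\rA+\rM)_{\rE^c}}=\sum_{Q\in\cC(\rE)}\varepsilon_Q\Pf{\rM_Q}\,,
\end{equation}
with signs $\varepsilon_Q$ that do not depend on $\rM$. Given a smoothing $D$, let $\rB^D$ be obtained from $\rB$ by keeping the entries $\rB_{e,e'}$ with $\{e,e'\}\in D$ and replacing the others by $0$.

\smallskip

\noindent\emph{Claim A. If $D$ is a smoothing of a set $P$ of half-edges, then $\Pf{\rB_P}=\Pf{\rB^D_P}$.}

\smallskip

\noindent\emph{Proof of Claim A.} We use induction on $|P|$, the case $P=\emptyset$ being trivial. Since the pairs of $D$ do not interlace, there is a pair $\{a,b\}\in D$ such that $b$ is the next element of $P$ after $a$, counterclockwise around their origin. Apply~\eqref{eqn:prop} with $e'=a$, $\bar e=b$ and $\bar g\in P\setminus\{a,b\}$. By~\eqref{eqn:entries}, the columns $a$ and $b$ of $\rB_P$ are proportional outside the rows $a$ and $b$. So $\rB_P$ becomes singular when $\rB_{a,b}$ and $\rB_{b,a}$ are set to $0$. In other words, the terms of $\Pf{\rB_P}$ that do not pair $a$ with $b$ add up to zero, and
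\[
\Pf{\rB_P}=\pm\rB_{a,b}\Pf{\rB_{P\setminus\{a,b\}}}\,.
\]
The same relation, with the same sign, holds for $\rB^D$, whose row $a$ has $\rB_{a,b}$ as its only non-zero entry. The claim follows.

\smallskip

\noindent\emph{Claim B. If $D$ splits $P\in\cC(\rE)$ into loops $C_j$ and paths $\gamma_k$, then}
\[
\Phi(\rB^D)=\prod_{j=1}^\ell\big(1+x(C_j)\big)\cdot\sign(s)\prod_{k=1}^n\tau(\gamma_k)\,x(\gamma_k)\,.
\]

\noindent\emph{Proof of Claim B.} We have $\rA+\rB^D=i\rU^*\rJ(\rI-\rT^D)\rU$, where $\rT^D$ keeps only the entries $\rT_{e,e'}$ with $\{\bar e,e'\}\in D$. These are the steps along the loops and the paths. Hence $\rT^D$ is block diagonal, with a cyclic block for each orientation of each loop and a nilpotent block for each orientation of each path; its other entries vanish. Therefore
\begin{equation}\label{eqn:loops}
\det(\rI-\rT^D)=\prod_{j=1}^\ell\Big(1-e^{\frac i2\wind(C_j)}x(C_j)\Big)\Big(1-e^{-\frac i2\wind(C_j)}x(C_j)\Big).
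\end{equation}
Cut each corner of $C_j$ along a chord of a small circle around the vertex. This preserves the total turning angle and gives a simple polygon, since the chords do not cross. So $\wind(C_j)=\pm2\pi$, and taking the square root of~\eqref{eqn:loops} with constant term $1$ yields
\[
\Pf{\rA+\rB^D}\big/\Pf{\rA}=\prod_{j=1}^\ell\big(1+x(C_j)\big)\,.
\]

Next, let $a,b\in\rE$. The index $a$ is the first one in a nilpotent block, so
\[
(\rA+\rB^D)^{-1}_{a,b}=-i\overline{\eta}_a\eta_b\,(\rI-\rT^D)^{-1}_{a,\bar b}
=-i\overline{\eta}_a\eta_b\sum_{m\ge0}\big[(\rT^D)^m\big]_{a,\bar b}\,.
\]
As $\bar b$ is the last index of its own block, this vanishes unless one of the paths joins $a$ and $b$. For $(a,b)=(a_k,b_k)$, the sum has one non-zero term, and the entry is
\[
-i\overline{\eta}_{a_k}\eta_{b_k}\exp[\tfrac i2\wind(\gamma_k)]\,x(\gamma_k)=\overline{\tau(\gamma_k)}\,x(\gamma_k)\,.
\]
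The matrix is real for positive weights, so $\overline{\tau(\gamma_k)}=\tau(\gamma_k)$. The Pfaffian of these entries thus consists of the single term $\sign(s)\prod_k\tau(\gamma_k)x(\gamma_k)$, which proves the claim.

\smallskip

Now fix $P\in\cC(\rE)$ and any smoothing $D$ of it. For $\rM=\rB$ and for $\rM=\rB^D$, the term of~\eqref{eqn:Phi} indexed by $Q$ is a constant multiple of $x(Q)$, and distinct $Q\in\cC(\rE)$ give distinct monomials. By Claim~A, the coefficient of $x(P)$ is the same in $\Phi(\rB)$ as in $\Phi(\rB^D)$. By Claim~B, it is the number $\tau(P)$ computed from $D$ by~\eqref{eqn:tau}. Since $\Phi(\rB)$ does not depend on any of the choices made in~\eqref{eqn:tau}, both assertions of the theorem follow.
\end{proof}

\section{The surface case}\label{sec:surface}

With $n=0$, the computation of $\Phi(\rB)$ in Section~\ref{sub:multi} uses planarity only to evaluate $\wind(C_j)$. It therefore extends to surfaces, as we now explain.

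\subsection{Spin structures and Kac--Ward matrices}

Let $G$ be a finite graph embedded in a compact oriented Riemannian surface $\Sigma$, with smooth edges that leave each vertex in distinct directions. Represent a spin structure $\lambda$ on $\Sigma$ by a vector field $Y$ whose zeros are isolated, have even index and avoid $G$. Mark a point $z_e$ inside each edge. Let $\rho(e)$ be the angle by which the tangent of $e$ turns relative to $Y$ between $o(e)$ and $z_e$. The matrix $\KW_\lambda(G,x)$ is defined like $\KW(G,x)$, with the turning angle $\rw(e,e')$ at the common vertex replaced by
\begin{equation}\label{eqn:wl}
\rw_\lambda(e,e'):=-\rho(\bar e)+\rw(e,e')+\rho(e')\,.
\end{equation}
Along a closed curve $C$, these angles add up to the total rotation $\wind_\lambda(C)\in2\pi\mathbb Z$ of its tangent relative to $Y$. By a theorem of Johnson~\cite{Johnson}, there is a quadratic form $q_\lambda$ on $H_1(\Sigma;\mathbb Z_2)$ such that
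\begin{equation}\label{eqn:q}
(-1)^{q_\lambda([C_1]+\dots+[C_\ell])}=\prod_{j=1}^\ell\big(-\exp[\tfrac i2\wind_\lambda(C_j)]\big)
\end{equation}
for all disjoint simple closed curves $C_1,\dots,C_\ell$ avoiding the zeros of $Y$. We need this only as the definition of $q_\lambda$.

\subsection{The Kac--Ward formula on surfaces}

The next statement is~\cite[Theorem~4.2]{CCK} and goes back to~\cite{Cim-KW}.

\begin{theorem}\label{thm:surface}
For every spin structure $\lambda$ on $\Sigma$,
\[
\det\KW_\lambda(G,x)=\Big(\sum_{P\in\cE(G)}(-1)^{q_\lambda([P])}x(P)\Big)^2.
\]
\end{theorem}

\begin{proof}
Let $d_e$ be the direction of $e$ at $z_e$ relative to $Y$, and define $\rA$, $\rB$ and $\Phi$ as before, with $n=0$. The proofs of Lemma~\ref{lem:skew} and of~\eqref{eqn:Phi} are unchanged, and $\Phi(\rB)^2=\det\KW_\lambda(G,x)$. The proportionality of columns used in Claim~A still holds: it is true for the angles $\rw$ in the tangent plane at a vertex, and~\eqref{eqn:wl} only rescales rows and columns. Hence, for $P\in\cE(G)$ with a smoothing $D$, the coefficient of $x(P)$ is the same in $\Phi(\rB)$ as in $\Phi(\rB^D)$. Since $\wind_\lambda(C_j)\in2\pi\mathbb Z$, formula~\eqref{eqn:loops} now gives
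\[
\Phi(\rB^D)=\prod_{j=1}^\ell\big(1-\exp[\tfrac i2\wind_\lambda(C_j)]\,x(C_j)\big)\,.
\]
Once their corners are cut, the loops $C_j$ are disjoint and simple, and their union represents $[P]$. By~\eqref{eqn:q}, the coefficient of $x(P)$ is $(-1)^{q_\lambda([P])}$.
\end{proof}

\end{document}
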